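\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Partial regularity for the Vlasov--Navier--Stokes system\\
and the optimal moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We determine the velocity moment needed for the Caffarelli--Kohn--Nirenberg
theorem to hold for the 3-D Vlasov--Navier--Stokes system with a bounded
particle distribution. For data of finite energy and any size, the fluid
velocity of a suitable weak solution is locally in $L^\infty_tL^q_x$,
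$q<15/2$, outside a closed set of zero one-dimensional parabolic Hausdorff
measure. It is locally bounded outside this set if the initial distribution
has a finite moment of some order $k>3$. For every $2\le k\le3$ this fails,
and the velocity can be unbounded in every open subset of space-time.

\section{Introduction}

A thin spray of particles in a viscous incompressible fluid is described by
the Vlasov--Navier--Stokes system (VNS)
\begin{equation}\label{vns}
\left\{
\begin{aligned}
&f_t+v\cdot\nabla_xf+\dv_v\big((u-v)f\big)=0,\\
&u_t-\Delta u+(u\cdot\nabla)u+\nabla p=j-\rho u,\qquad \dv u=0,
\end{aligned}
\right.
\qquad x,v\in\R^3,\ t>0.
\end{equation}
The unknowns are the velocity $u(x,t)$ and pressure $p(x,t)$ of the fluid,
and the distribution $f(x,v,t)\ge0$ of the particles. The density, the
current and the moments of $f$ are
\[
\rho=\int f\,dv,\qquad j=\int vf\,dv,\qquad M_kf=\iint|v|^kf\,dx\,dv .
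\]
We consider initial data which satisfy, for some $k\ge2$,
\begin{equation}\label{data}
u_0\in L^2(\R^3),\quad \dv u_0=0,\qquad
0\le f_0\in L^1\cap L^\infty(\R^6),\quad M_kf_0<\infty .
\end{equation}
The case $k=2$ is that of finite energy. For $z=(x,t)$ we use the centered
cylinders
\[
Q_r(z)=B_r(x)\times(t-r^2,t+r^2).
\]
We call $z$ \emph{regular} if $u$ is essentially bounded in one of them, and
\emph{singular} if it is not.

Global weak solutions of (VNS) were constructed in various settings in
\cite{AB,BDGM,Yu}; see \cite{Ham} for the Vlasov--Stokes system and
\cite{HK} for the whole space. The system contains the Navier--Stokes
equations as the case $f=0$. For those equations, following work of Scheffer
\cite{Sch}, Caffarelli, Kohn and Nirenberg \cite{CKN} showed that the
singular set of a suitable weak solution is null for the one-dimensional
parabolic Hausdorff measure $\cP^1$. See also \cite{Lin}. Their theorem
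allows a force in $L^q_{x,t}$, $q>5/2$. Square integrable forces in a Morrey
class are treated in \cite{LS,GKT}. Kukavica \cite{Kuk} allows $q>5/3$, with
a weaker notion of regular point.

When $f_0$ decays quickly in $v$, the drag force $j-\rho u$ falls within this
theory. Indeed, Han-Kwan, Moussa and Moyano \cite{HMM} proved on the torus
that $\rho$ and $j$ stay bounded if $f_0$ has a sufficiently high moment and
sufficiently fast pointwise decay. In the energy class, however, the
available bounds are only $\rho\in L^\infty_tL^{5/3}_x$ and
$j\in L^\infty_tL^{5/4}_x$, and none of the results above applies. To our
knowledge, it has not been decided whether the solutions in this class are
partially regular.

In this paper we answer that question for every $k\ge2$. For $2\le k\le3$ put
\begin{equation}\label{qk}
\frac1{q_k}=\frac4{k+3}-\frac23,\qquad\text{so that}\quad
q_2=\frac{15}2,\quad q_3=\infty .
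\end{equation}
Weak and suitable weak solutions are specified in Definition \ref{def}.

\begin{thm}[Partial regularity]\label{T1}
Let $(u_0,f_0)$ satisfy \eqref{data} for some $k\ge2$.

(i) {\bf (Existence)} There is a global suitable weak solution of (VNS) with
these data.

(ii) {\bf (The exceptional set)} Given any suitable weak solution with these
data, let $\Sigma$ be the relatively closed set of points of
$\R^3\times(0,\infty)$ having no neighborhood in which
$u\in L^\infty_tL^6_x$. There is an absolute constant $\eps>0$ such that
$z\notin\Sigma$ whenever
\begin{equation}\label{crit}
\limsup_{r\to0}\frac1r\int_{Q_r(z)}|\nabla u|^2\,dx\,dt<\eps .
\end{equation}
Consequently $\cP^1(\Sigma)=0$.

(iii) {\bf (Regularity off $\Sigma$)} If $k\le3$, then $u$ is locally in
$L^\infty_tL^q_x$ outside $\Sigma$ for every $q<q_k$. If $k>3$, then every
point outside $\Sigma$ is regular.
\end{thm}

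\begin{thm}[Optimality]\label{T2}
\mbox{}

(i) {\bf (Moments below three)} Let $2\le k<3$ and $\delta>0$. There is
$0\le f_0\in C^\infty(\R^6)$ with
$\norm{f_0}_\infty+M_0f_0+M_kf_0\le\delta$ and with the following property.
For every divergence free $u_0\in L^{3/2}\cap L^2(\R^3)$, every weak solution
with data $(u_0,f_0)$ satisfies
\[
u\notin L^\infty_tL^q_x(Q)\qquad
\text{for all cylinders }Q\subset\R^3\times(0,\infty)\text{ and all }q>q_k .
\]
In particular, every point is singular.

(ii) {\bf (The third moment)} For every divergence free $u_0\in L^2(\R^3)$
there are $f_0$ satisfying \eqref{data} with $k=3$, and a suitable weak
solution with data $(u_0,f_0)$, for which every point of
$\R^3\times(0,\infty)$ is singular.
\end{thm}

\begin{cor}
Let $k\ge2$. The singular set is $\cP^1$-null for all suitable weak solutions
with data in the class \eqref{data} if and only if $k>3$.
\end{cor}

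{\it Comments on Theorems \ref{T1} and \ref{T2}.}

\begin{enumerate}
\item Theorem \ref{T1} requires no smallness, smoothness or pointwise decay
of the data. It implies that the projection of $\Sigma$ to the time axis has
zero $1/2$-dimensional Hausdorff measure.

\item The threshold has a simple explanation. A cloud with $f\sim1$ which
fills a ball of radius $r$ in $x$ and a ball of radius $V$ in $v$ has moment
$V^{k+3}r^3$ and current of size $V^4$. If $rV\ll1$, it drives a Stokes flow
of size $V^4r^2$. A bound on the moment controls this flow when $k\ge3$. At
$k=3$ a cloud producing a velocity $c$ costs a moment $c^{3/2}$, so many weak
clouds with a common center give a large velocity at a small cost.

\item Theorem \ref{T2} (i) includes a fluid initially at rest, and it does
not assume suitability or uniqueness. It shows that $q_k$ cannot be
increased in Theorem \ref{T1} (iii); we do not decide the case $q=q_k$ for
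$k<3$. In part (ii) the datum is not claimed to be smooth, and the conclusion
concerns the solution that we construct.

\item Focusing is a known way to produce large solutions; see \cite{BS} for
dispersive equations and \cite{BCP} for the Vlasov--Poisson system. The
difficulty here is that a rough, unknown fluid velocity deflects the
particles before they reach the focus. For $k<3$ we show that the deflection
is on average much smaller than $r$. This estimate is insufficient at $k=3$,
where we aim the particles by a fixed point argument.
\end{enumerate}

Section 2 contains the definitions, the propagation of moments and the proof
of Theorem \ref{T1} (i). Section 3 derives a decay estimate for scaled
energies and completes the proof of Theorem \ref{T1}. Section 4 proves
Theorem \ref{T2}.

\section{Preliminaries}

We write $\norm{\cdot}_q$ for the norm of $L^q(\R^3)$ and $L^\sigma L^q$ for
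$L^\sigma_tL^q_x$. If no domain is shown, it is $\R^3\times(0,T)$ with
$T<\infty$ arbitrary. The letter $N$ denotes constants whose value may
change. Let $0\le g\le\Lambda$ and $m_l=\int|v|^lg\,dv$. Splitting the
integral at $|v|=R$ and optimizing in $R$ gives
\begin{equation}\label{interp}
m_l\le N\Lambda^{\frac{k-l}{k+3}}\,m_k^{\frac{l+3}{k+3}},\qquad 0\le l<k .
\end{equation}

\begin{defi}\label{def}
A pair $(u,f)$ is a {\bf weak solution} of (VNS) with data $(u_0,f_0)$ if,
for every $T<\infty$,
\begin{equation}\label{class}
u\in L^\infty L^2\cap L^2H^1,\qquad
0\le f\in L^\infty(\R^6\times(0,T)),\qquad M_0f+M_2f\in L^\infty(0,T),
\end{equation}
and \eqref{vns} holds with these data in the sense of distributions, the
momentum equation being tested with divergence free fields. It is
{\bf suitable} if the momentum equation holds with a pressure
$p\in L^{3/2}_{\rm loc}$ and
\begin{multline}\label{lei}
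\int|u(t)|^2\phi(t)\,dx+2\int_0^t\!\!\int|\nabla u|^2\phi\,dx\,ds\\
\le\int_0^t\!\!\int\Big(|u|^2(\phi_s+\Delta\phi)+(|u|^2+2p)\,u\cdot\nabla\phi
+2(j-\rho u)\cdot u\,\phi\Big)dx\,ds
\end{multline}
for all $0\le\phi\in C_c^\infty(\R^3\times(0,\infty))$ and almost every $t$.
\end{defi}

We use the representatives of $u$ and $f$ that are weakly continuous in time.
From \eqref{interp}, \eqref{class} and $u\in L^2(L^5\cap L^6)$ we get
\begin{equation}\label{basic}
\rho\in L^\infty(L^1\cap L^{5/3}),\qquad j\in L^\infty(L^1\cap L^{5/4}),\qquad
\rho u\in L^2(L^1\cap L^{5/4}).
\end{equation}
In particular, all terms of \eqref{lei} are finite.

Let $\mathbb P$ be the Leray projection, let $O(x,t)$ be the Oseen kernel of
$e^{t\Delta}\mathbb P$, and set
\[
\cS[F](t)=\int_0^tO(t-s)*F(s)\,ds,\qquad K_l(x,t)=(|x|+\sqrt t)^{-l}.
\]
It is classical (see \cite{LR}) that $|O|\le NK_3$ and $|\nabla O|\le NK_4$.
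By Young's inequality,
\begin{equation}\label{young}
\norm{K_3(t)*F}_q+\sqrt t\,\norm{K_4(t)*F}_q
\le Nt^{-\frac32(\frac1a-\frac1q)}\norm F_a,\qquad 1\le a<q\le\infty,
\end{equation}
and the bound for $K_4$ also holds when $a=q$. By uniqueness for the Stokes
system, every weak solution satisfies
\begin{equation}\label{duh}
u=e^{t\Delta}u_0+\cS[j]-\cS[\rho u]-\cS[\dv(u\otimes u)] .
\end{equation}

The next lemma combines \eqref{duh} with the standard moment inequality of
kinetic theory; compare \cite{LP,Ham,HMM}.

\begin{lemm}\label{mom}
Let $(u,f)$ be a weak solution with data \eqref{data}.

(a) We have $u\in L^1L^7$, with a bound depending only on $T$,
$\norm{u_0}_2$ and the norms in \eqref{class}.

(b) We have $M_kf\in L^\infty(0,T)$, and hence $j\in L^\infty L^{(k+3)/4}$.

(c) If also $u_0\in L^{3/2}$, then $u\in L^\infty L^{3/2}$.
\end{lemm}

\begin{proof}
(a) We have $\norm{e^{t\Delta}u_0}_7\le Nt^{-15/28}$,
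$u\cdot\nabla u\in L^1L^{3/2}$ and $j-\rho u\in L^2L^{5/4}$. With $q=7$ and
$a=3/2$ or $a=5/4$, the factors in \eqref{young} are $t^{-11/14}$ and
$t^{-69/70}$. Both are integrable, so (a) follows from \eqref{duh}.

(b) Let $2\le l\le k$, and suppose that $u\in L^1L^{l+3}$. Take a
nondecreasing $C^1$ function $\beta$ which equals $s^l$ on $[0,1]$ and is
constant on $[2,\infty)$. Put $\beta_R(v)=R^l\beta(|v|/R)$ and
$y_R(t)=\iint\beta_Rf(t)$. Since $(1+|v|+|u|)f$ is integrable, we may test the
Vlasov equation with $\beta_R$. We have $v\cdot\nabla\beta_R\ge0$. Also
$\nabla\beta_R$ vanishes for $|v|>2R$, while $|\nabla\beta_R|\le N|v|^{l-1}$
and $|v|^l\le N\beta_R$ for $|v|\le2R$. Applying \eqref{interp} to
$f1_{|v|\le2R}$, we obtain
\[
y_R(t)\le NM_lf_0+N\int_0^t\norm u_{l+3}\,y_R^{\frac{l+2}{l+3}}\,ds .
\]
Thus $\sup_{t\le T}y_R$ is bounded independently of $R$, and $M_lf$ is
bounded.

By (a), this applies to $l=\min(k,4)$. If $k>4$, the bound on $M_4f$ gives
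$j\in L^\infty L^{3/2}$ and $\rho\in L^\infty L^2$. Hence
$j-\rho u\in L^2L^{3/2}$, and \eqref{duh} gives $u\in L^1L^q$ for all
$2\le q<\infty$. We can then take $l=k$.

(c) Since $u\otimes u\in L^\infty L^1$ and $j-\rho u\in L^2L^1$, the
estimate \eqref{young} shows that $u-e^{t\Delta}u_0\in L^\infty L^{4/3}$. This
difference also belongs to $L^\infty L^2$, and (c) follows by interpolation.
\end{proof}

Let $J_\nu$ be convolution in $x$ with an even mollifier $\eta_\nu$ at scale
$1/\nu$. We use the regularized system
\begin{equation}\label{reg}
\left\{
\begin{aligned}
&f_t+v\cdot\nabla_xf+\dv_v\big((b-v)f\big)=0,\qquad b=J_\nu u,\\
&u_t-\Delta u+(b\cdot\nabla)u+\nabla p=J_\nu(j-\rho b),\qquad\dv u=0,
\end{aligned}
\right.
\end{equation}
with $u(0)=J_\nu u_0$ and with $f(0)\ge0$ bounded and compactly supported.
For a field $b$ that is continuous, bounded and Lipschitz in $x$, let
$Z^b(t;x,v)=(Z_1,Z_2)$ solve
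\[
\dot Z_1=Z_2,\qquad \dot Z_2=b(Z_1,t)-Z_2,\qquad Z^b(0)=(x,v).
\]
This flow has Jacobian $e^{-3t}$, and the first equation of \eqref{reg} means
that $f(t)\circ Z^b(t)=e^{3t}f(0)$.

\begin{lemm}\label{approx}
(a) The system \eqref{reg} has a unique global solution. For data $f(0)$
supported in a fixed compact set, the map $f(0)\mapsto u$ is continuous from
$L^1$ to $C([0,T];L^2)$.

(b) Let $(u^\nu,f^\nu)$ solve \eqref{reg} with data $f_0^\nu$. Suppose that
$\norm{f_0^\nu}_\infty+M_0f_0^\nu+M_2f_0^\nu\le\Lambda$. Then
\begin{equation}\label{unif}
\norm{u^\nu}_{L^\infty L^2}+\norm{J_\nu u^\nu}_{L^1L^7}
\le N(T,\Lambda,\norm{u_0}_2).
\end{equation}
If $f_0^\nu\rightharpoonup f_0$ weakly-$*$ in $L^\infty$ as $\nu\to\infty$,
then a subsequence converges to a suitable weak solution with data
$(u_0,f_0)$, and $j^\nu\rightharpoonup j$ weakly-$*$ in $L^\infty L^{5/4}$.
\end{lemm}

\begin{proof}
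(a) The force in \eqref{reg} equals
\[
\iint\eta_\nu(\cdot-Z_1)\,\big(Z_2-b(Z_1,t)\big)\,f(x,v,0)\,dx\,dv .
\]
As a map into any Sobolev space $H^s$, it is locally Lipschitz in
$(u,Z,f(0))\in L^2\times L^\infty\times L^1$, where $Z$ is restricted to the
given compact set. Picard iteration for $(u,Z)$ gives local existence,
uniqueness and continuous dependence, with $u$ smooth in $x$. The identity
\begin{equation}\label{en}
\frac12\frac d{dt}\big(\norm u_2^2+M_2f\big)+\norm{\nabla u}_2^2
+\iint|b-v|^2f\,dx\,dv=0
\end{equation}
bounds $b$ and all its spatial derivatives. Hence the solution is global.

(b) Mass is conserved and $f^\nu\le e^{3t}\Lambda$. With \eqref{en}, this
gives uniform bounds in \eqref{class} and \eqref{basic}. The proof of Lemma
\ref{mom} (a) then gives \eqref{unif}. By the Aubin--Lions lemma, along a
subsequence both $u^\nu$ and $J_\nu u^\nu$ converge to $u$ strongly in
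$L^2L^5_{\rm loc}\cap L^3L^3_{\rm loc}$, and $f^\nu\rightharpoonup f$
weakly-$*$. The bound on the second moments identifies the weak-$*$ limits of
$\rho^\nu$ and $j^\nu$ as $\rho$ and $j$. Therefore the forces converge to
$j-\rho u$ weakly in $L^2L^{5/4}$. The pressures are bounded in
$L^{5/3}L^{5/3}+L^2L^{15/7}$, so a subsequence converges weakly in
$L^{3/2}_{\rm loc}$. We can now pass to the limit in the equations and in the
local energy identity of \eqref{reg}, using lower semicontinuity for its left
side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (i)]
Apply Lemma \ref{approx} with $f_0^\nu=f_01_{|x|+|v|\le\nu}$.
\end{proof}

\section{Local regularity}

In this section $(u,f)$ is a suitable weak solution, and all cylinders are
compactly contained in $\R^3\times(0,T)$. For $Q_r=Q_r(z)$ with $z=(x,t)$,
define
\[
A(r)=\sup_{|s-t|<r^2}\frac1r\int_{B_r(x)}|u(s)|^2,\qquad
E(r)=\frac1r\int_{Q_r}|\nabla u|^2,\qquad
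D(r)=\frac1{r^2}\int_{Q_r}|p|^{3/2},
\]
and $H=A+E$. The particles will enter the estimates only through the sign of
$\rho$ and the number
\[
\kappa(r)=r^{3/5}\norm j_{L^\infty L^{5/4}}+r^{1/5}\norm\rho_{L^\infty L^{5/3}} .
\]
The test function in the following lemma comes from \cite{Sch,CKN}, and the
weighted combination of energy and pressure is as in \cite{Kuk}. The
splitting of the pressure and the bound \eqref{cubic} are those of
\cite[Section 3]{GKT}, adapted to the drag force.

\begin{lemm}\label{decay}
There are absolute constants $\theta\in(0,1/4)$ and $N_0\ge1$ such that
$\Psi=H+\theta^{-8}D^{4/3}$ satisfies
\begin{equation}\label{dec}
\Psi(\theta r)\le
\Big(\frac\theta2+N_0\big(E(r)^{1/2}+E(r)+\kappa(r)^2\big)\Big)\Psi(r)
+N_0\kappa(r)^2 .
\end{equation}
\end{lemm}

\begin{proof}
The momentum equation and \eqref{lei} are preserved by the parabolic change
of scale which multiplies $u,p,j,\rho$ by $r,r^2,r^3,r^2$. So we may assume
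that $z=0$, $r=1$ and $\norm j_{5/4}+\norm\rho_{5/3}\le\kappa$. Functionals
without an argument are taken at radius $1$, and spatial norms are taken over
$B_1$. By the Sobolev inequality,
\[
\norm u_{L^3(Q_1)}+\norm u_{L^2L^5(Q_1)}\le NH^{1/2}.
\]

Let $0<\theta<1/4$. For times $t\le\theta^2$ use \eqref{lei} with
\[
\phi=\zeta\,\theta^2(2\theta^2-t)^{-3/2}
\exp\Big(-\frac{|x|^2}{4(2\theta^2-t)}\Big),
\]
where $\zeta$ is a fixed cutoff supported in $Q_1$ and equal to $1$ in
$Q_{1/2}$. Then $\phi\ge(N\theta)^{-1}$ in $Q_\theta$, and
\[
\phi\le N\theta^{-1},\qquad|\nabla\phi|\le N\theta^{-2},\qquad
|\phi_t+\Delta\phi|\le N\theta^2 .
\]
As $\dv u=0$, we may subtract from $|u|^2$ its mean over $B_1$ in the
transport term. The difference has $L^{3/2}$ norm at most
$N\norm u_2\norm{\nabla u}_2$. We discard the term $-2\rho|u|^2\phi$ and use
$\int|j||u|\le\kappa\norm u_5$. This gives
\begin{align}
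H(\theta)&\le N\big(\theta^2H+\theta^{-2}E^{1/2}H+\theta^{-2}H^{1/2}D^{2/3}
+\theta^{-1}\kappa H^{1/2}\big)\notag\\
&\le N\big(\theta^2H+\theta^{-6}D^{4/3}+\theta^{-2}E^{1/2}H
+\theta^{-4}\kappa^2\big).\label{He}
\end{align}

Next let $w$ be $u$ minus its mean over $B_1$. By interpolation and the
Poincar\'e--Sobolev inequality,
$\norm w_3^3\le N\norm u_2\norm{\nabla u}_2^2$. Hence
\begin{equation}\label{cubic}
\int_{Q_1}|w|^3\le NA^{1/2}E .
\end{equation}
Set
\[
p_1=(-\Delta)^{-1}\Big(\dv\dv(1_{B_1}w\otimes w)
-\dv\big(1_{B_1}(j-\rho u)\big)\Big).
\]
The Calder\'on--Zygmund and Riesz potential estimates give
\[
\norm{p_1}_{3/2}\le N\norm w_3^2+N\norm{j-\rho u}_{5/4}
\le N\norm w_3^2+N\kappa(1+\norm u_5).
\]
Since $p-p_1$ is harmonic in $B_1$, we have
$D(\theta)\le N\theta D+N\theta^{-2}\int_{Q_1}|p_1|^{3/2}$. Using
\eqref{cubic} and $A^{2/3}E^{4/3}\le EH$, we find
\begin{equation}\label{De}
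D(\theta)^{4/3}\le N\theta^{4/3}D^{4/3}
+N\theta^{-8/3}\big(EH+\kappa^2(1+H)\big).
\end{equation}
Together, \eqref{He} and \eqref{De} give
\[
\Psi(\theta)\le N\theta^{4/3}\Psi
+N\theta^{-11}\big((E^{1/2}+E+\kappa^2)\Psi+\kappa^2\big).
\]
It remains to fix $\theta$ with $N\theta^{1/3}\le1/2$.
\end{proof}

\begin{lemm}\label{morrey}
There is an absolute constant $\eps>0$ with the following property. If
\eqref{crit} holds at $z$, then for some cylinder $Q$ centered at $z$ and
some $N<\infty$,
\begin{equation}\label{mor}
\int_{B_r(y)}|u(x,t)|^2\,1_Q(x,t)\,dx\le Nr^{7/5}
\qquad\text{for all }y,\ t\text{ and }r>0 .
\end{equation}
\end{lemm}

\begin{proof}
Choose $\eps$ with $N_0(\eps^{1/2}+2\eps)\le\theta/2$. We consider only radii
$r\le1$ for which $N_0\kappa(r)^2\le\eps/2$. For these, at any center,
\eqref{dec} shows that
\begin{equation}\label{step}
E(r)\le\eps\quad\Longrightarrow\quad
\Psi(\theta r)\le\theta\Psi(r)+N_0\kappa(r)^2 .
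\end{equation}
At the center $z$ the hypothesis of \eqref{step} holds for all small $r$.
Therefore $\Psi(\theta^lr)\to0$ there as $l\to\infty$. If
$z'\in Q_{r_0}(z)$, then $Q_{r_0}(z')\subset Q_{2r_0}(z)$. So we can choose a
small $r_0$ such that $\Psi(r_0)\le\eps$ at every center
$z'\in Q:=Q_{r_0}(z)$.

Since $E\le\Psi$, induction with \eqref{step} gives
$\Psi(\theta^lr_0)\le\eps$ at these centers for all $l$. Now
$\kappa(r)^2\le Nr^{2/5}$ and $\theta<\theta^{2/5}$. Iterating \eqref{step}
thus gives $A(r)\le Nr^{2/5}$ for $r\le r_0$, uniformly in $z'\in Q$. This
proves \eqref{mor} for $r\le r_0/2$. For larger $r$ it follows from
$u\in L^\infty L^2$.
\end{proof}

We pass from \eqref{mor} to Lebesgue bounds by potential estimates, in the
spirit of O'Leary \cite{OL}. The next lemma shows that $\cS[j]$ is the only
term which limits this process.

\begin{lemm}\label{boot}
Suppose that \eqref{mor} holds, and let $Q''\Subset Q'\subset Q$ be
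cylinders. Let $2\le\sigma\le\tilde\sigma\le\infty$ and
$5\le q\le\tilde q\le\infty$ satisfy
\begin{equation}\label{gap}
\Big(\frac1\sigma-\frac1{\tilde\sigma}\Big)
+\frac32\Big(\frac1q-\frac1{\tilde q}\Big)<\frac1{10}.
\end{equation}
If $u\in L^\sigma L^q(Q')$, then
$u-\cS[j]\in L^{\tilde\sigma}L^{\tilde q}(Q'')$.
\end{lemm}

\begin{proof}
Let $U=|u|1_{Q'}$. In \eqref{duh}, the term $e^{t\Delta}u_0$ is bounded in
$Q''$. So are the contributions of $u\otimes u$ and $\rho u$ from outside
$Q'$, because these functions are integrable and the kernels are bounded away
from their pole. Hence, in $Q''$,
\[
|u-\cS[j]|\le N+N\int_0^t\big(K_4(t-s)*U^2(s)+K_3(t-s)*(\rho U)(s)\big)\,ds .
\]
Summing \eqref{mor} over dyadic annuli gives
$\norm{K_4(\tau)*U^2}_\infty\le N\tau^{-13/10}$. Put $d=1/q-1/\tilde q$. By
\eqref{young},
$\norm{K_4(\tau)*U^2}_{\tilde q/2}\le N\tau^{-1/2-3d}\norm U_q^2$. We
interpolate between these two bounds. For the term $\rho U$ we use
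\eqref{young} with $1/a=3/5+1/q$. The result is
\[
\norm{K_4(\tau)*U^2}_{\tilde q}+\norm{K_3(\tau)*(\rho U)}_{\tilde q}
\le N\tau^{-\frac9{10}-\frac{3d}2}\norm U_q .
\]
By \eqref{gap}, Young's inequality in time completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (ii) and (iii)]
By Lemma \ref{mom} (b), $j\in L^\infty L^a$ with $a=\min\{(k+3)/4,2\}$.
Therefore $\cS[j]\in L^\infty L^q$ whenever $q\ge5$ and $1/a-1/q<2/3$. This
covers $5\le q<q_k$ if $k\le3$, and $5\le q\le\infty$ if $k>3$.

Suppose that \eqref{mor} holds in a cylinder around $z$. We start from
$u\in L^2L^5$ and apply Lemma \ref{boot} finitely many times in shrinking
cylinders. This gives $u\in L^\infty L^q$ near $z$ for any $q$ in the range
just described. That range always contains $q=6$. By Lemma \ref{morrey},
\eqref{crit} thus implies $z\notin\Sigma$. Conversely, if $z\notin\Sigma$,
then \eqref{mor} holds near $z$ by H\"older's inequality, and (iii) follows.

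Finally we use the covering argument of \cite{CKN}. Each point of $\Sigma$ is
the center of arbitrarily small cylinders with
$\int_{Q_r}|\nabla u|^2\ge\eps r/2$. By Vitali's lemma,
\[
\cP^1(\Sigma\cap\{t<T\})\le N\eps^{-1}\int_{\mathcal U}|\nabla u|^2
\]
for every open set $\mathcal U\subset\R^3\times(0,T)$ containing
$\Sigma\cap\{t<T\}$. In particular, this set has Lebesgue measure zero. We
may then let $|\mathcal U|\to0$, which gives $\cP^1(\Sigma)=0$.
\end{proof}

\section{Solutions which are singular everywhere}

Fix nonzero functions $\psi\in C_c^\infty(B_1)$ and
$\chi\in C_c^\infty(B_{1/2}(e_1))$ with values in $[0,1]$, where $\chi$ is
radial about the unit vector $e_1$. Set
\[
G(y,w)=\psi(y)\chi(w),\qquad\text{so that}\quad
\int wG(y,w)\,dw=\alpha\,\psi(y)\,e_1\quad\text{with }\alpha>0 .
\]
Fix also a dense sequence $z_n=(x_n,t_n)$ in $\R^3\times(0,\infty)$. In both
constructions we arrange for rescaled copies of $G$ to appear at the points
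$z_n$.

We first let $2\le k<3$. With $\tau=t_n-t$, define
\[
\Xi_n(x,v,t)=x-x_n+(1-e^{-\tau})v,\qquad W_n(v,t)=e^{-\tau}v .
\]
These are the position, relative to $x_n$, and the velocity that a particle
would have at time $t_n$ in a fluid at rest. Both are annihilated by
$\partial_t+v\cdot\nabla_x-v\cdot\nabla_v$. Choose speeds $V_n\ge4$ and radii
$r_n$ such that
\begin{equation}\label{speeds}
V_{n+1}\ge(e^{t_n}V_n)^2,\qquad \log V_n\ge2^ne^{6t_n},\qquad
V_n^{k+3}r_n^3=\frac1{\log V_n}.
\end{equation}
For $\delta_0>0$ put
\begin{equation}\label{f0}
f_0(x,v)=\delta_0\sum_nG\Big(\frac{\Xi_n(x,v,0)}{r_n},\frac{W_n(v,0)}{V_n}\Big).
\end{equation}
The $n$th term is supported where
$\frac12e^{t_n}V_n\le|v|\le\frac32e^{t_n}V_n$. These shells are disjoint and
tend to infinity, so $f_0$ is smooth and $0\le f_0\le\delta_0$. Moreover,
\[
M_0f_0+M_kf_0\le N\delta_0\sum_ne^{6t_n}V_n^{k+3}r_n^3\le N\delta_0 .
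\]

\begin{lemm}\label{focus}
Let $(u,f)$ be a weak solution with data $u_0\in L^{3/2}\cap L^2$ and
\eqref{f0}. Along any subsequence with $z_n\to(x_*,t_*)$ and $t_*>0$,
\[
V_n^{-4}\,j(x_n+r_ny,\,t_n+r_n^2\sigma)\longrightarrow
\delta_0e^{3t_*}\alpha\,\psi(y)\,e_1
\]
in the sense of distributions on $\R^3\times(-1,1)$.
\end{lemm}

\begin{proof}
Write $r=r_n$ and $V=V_n$, and fix $T$ with $t_n+1\le T$ along the
subsequence. Constants do not depend on $n$. Let
\[
F_n(y,w,\sigma)=f(x_n+ry,\,Vw,\,t_n+r^2\sigma).
\]
The function in the statement is $\int wF_n\,dw$. We first find the weak
limit of $F_n$, and then control large $|w|$.

Let $\Phi\in C_c^\infty(\R^3\times(\R^3\setminus\{0\}))$ and
$\Phi_n=\Phi(\Xi_n/r,W_n/V)$. The Vlasov equation gives
\[
\frac d{dt}\iint f\Phi_n\,dx\,dv=\iint f\,u\cdot\nabla_v\Phi_n\,dx\,dv .
\]
For $0\le t\le t_n+r^2$ put $R=r+V|\tau|$. On the support of $\Phi_n$ we have
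$|x-x_n|\le NR$. For fixed $x$, the set of $v$ in this support has measure at
most
\[
N\min\{V^3,(r/|\tau|)^3\}\le Nr^3V^3R^{-3}.
\]
Also $|\nabla_v\Phi_n|\le N(|\tau|/r+1/V)=NR/(rV)$. By Lemma \ref{mom} (c),
$\int_{B_{NR}(x_n)}|u|\le NR$. Since $f$ is bounded, it follows that
\begin{equation}\label{defl}
\frac1{r^3V^3}\Big|\iint f\Phi_n(t)-\iint f_0\Phi_n(0)\Big|
\le\frac N{rV}\int_{-r^2}^{t_n}\frac{d\tau}{r+V|\tau|}
\le\frac{N\log V}{rV^2}.
\end{equation}
The right side tends to zero by \eqref{speeds}, because $k<3$.

For large $n$, only the $n$th term of \eqref{f0} meets the support of
$\Phi_n(0)$. Hence
$\iint f_0\Phi_n(0)=\delta_0e^{3t_n}r^3V^3\iint G\Phi$. For $|\tau|\le r^2$
and bounded $w=v/V$ we have $\Xi_n/r=y+O(rV)$ and $W_n/V=w+O(r^2)$, and
$rV\to0$. Since $F_n$ is bounded, \eqref{defl} shows that
\begin{equation}\label{weak}
F_n\rightharpoonup\delta_0e^{3t_*}G\qquad
\text{weakly-$*$ in }L^\infty(\R^6\times(-1,1)).
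\end{equation}

Now let $L=4e^T$. Take a radial nondecreasing function $\beta(v)$ which
vanishes for $|v|\le LV/2$, equals $1$ for $|v|\ge LV$, and satisfies
$|\nabla\beta|\le N/V$. Only the terms of \eqref{f0} with index greater than
$n$ contribute to $\iint\beta f_0$. They are supported in $|v|\ge V^2/2$, so
$\iint\beta f_0\le NV^{-2k}$. The function
$\tilde\rho=\int_{LV/2\le|v|\le LV}f\,dv$ satisfies $\tilde\rho\le NV^3$, and
$\norm{\tilde\rho}_1\le NV^{-k}$ by Lemma \ref{mom} (b). Test the Vlasov
equation with $\beta$ and use Lemma \ref{mom} (a). For $t\le T$ we get
\[
\iint_{|v|\ge LV}f(t)\le NV^{-2k}
+\frac NV\int_0^T\norm u_7\norm{\tilde\rho}_{7/6}\,ds
\le NV^{-2k}+NV^{-k+\frac{k-4}7}\le NV^{-k-\frac17}.
\]
By H\"older's inequality and the bound on $M_kf$,
\[
\iint_{|v|\ge LV}|v|f(t)\le NV^{-(k+\frac17)(1-\frac1k)}\le NV^{1-k-\frac1{14}}.
\]
This is $o(V^4r^3)$, since $V^4r^3=V^{1-k}/\log V$. Therefore
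$\iint_{|w|\ge L}|w|F_n\,dy\,dw\to0$ uniformly in $\sigma$. Together with
\eqref{weak}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
Take $f_0$ from \eqref{f0}, with $\delta_0$ small in terms of $\delta$.
Suppose that $u\in L^\infty L^q(Q)$ for some cylinder $Q$ and some $q>q_k$.
We may assume that $q<\infty$. Pass to a subsequence of $z_n$ converging to
the center of $Q$, and again write $r=r_n$, $V=V_n$.

Choose a divergence free $\varphi\in C_c^\infty(B_2;\R^3)$ with $\varphi=e_1$
in $B_1$, and $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$. Test the momentum
equation with
\[
\varphi_n=\eta\Big(\frac{t-t_n}{r^2}\Big)\varphi\Big(\frac{x-x_n}r\Big).
\]
By H\"older's inequality and $\rho\in L^\infty L^{5/3}$,
\begin{align*}
\iint j\cdot\varphi_n
&=\iint\big(\rho u\cdot\varphi_n-u\cdot(\partial_t+\Delta)\varphi_n
-u\otimes u:\nabla\varphi_n\big)\\
&\le N\big(r^{\frac{16}5-\frac3q}+r^{3-\frac3q}+r^{4-\frac6q}\big)
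\le Nr^{3-\frac3q}.
\end{align*}
By Lemma \ref{focus}, the left side divided by $V^4r^5$ has a positive limit.
Hence $V^4r^{2+3/q}$ stays bounded. But \eqref{qk} and \eqref{speeds} give
\[
V^4r^{2+\frac3q}
=V^{(k+3)(\frac1{q_k}-\frac1q)}(\log V)^{-\frac23-\frac1q}\longrightarrow\infty,
\]
which is a contradiction.
\end{proof}

We turn to $k=3$, where the right side of \eqref{defl} is no longer small.
Fix $u_0$. By \eqref{unif}, there are numbers $B(T)$ such that the field $b$
of any solution of \eqref{reg} with
\begin{equation}\label{norml}
0\le f(0)\le1,\qquad M_0f(0)+M_3f(0)\le1
\end{equation}
satisfies
\begin{equation}\label{adm}
\norm b_{L^1(0,T;L^7)}\le B(T)\qquad\text{for all }T.
\end{equation}
Call a field $b$ \emph{admissible} if it satisfies \eqref{adm} and is
continuous, bounded and Lipschitz in $x$.

A \emph{beam} is specified by a target $z_*=(x_*,t_*)$, a strength
$c\in(0,1]$ and a speed $V\ge c^{-3/2}$. Its radius $r$ is defined by
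$V^4r^2=c$, and we require $r^2<\min\{1,t_*\}$. Put
\[
g(x,v)=G\Big(\frac{x-x_*}r,\frac vV\Big),\qquad
\mathcal A=\{v:\ V/4\le e^{-t_*}|v|\le2V\}.
\]
For an admissible $b$, the initial datum of the beam is
\begin{equation}\label{aim}
f_0^b(x,v)=1_{\mathcal A}(v)\,g\big(Z^b(t_*;x,v)\big).
\end{equation}
Whatever the field $b$, this function satisfies
\begin{equation}\label{constr}
0\le f_0^b\le1_{\mathcal A}(v),\qquad
\iint f_0^b\le e^{3t_*}r^3V^3\iint G .
\end{equation}
Any function obeying \eqref{constr} has $M_0+M_3\le N_1e^{6t_*}c^{3/2}$,
where $N_1$ depends only on $G$. Let $f^b$ solve the first equation of
\eqref{reg} with the given field $b$ and the datum \eqref{aim}, and let $j^b$
be its current.

\begin{lemm}\label{beam}
(a) For all admissible $b$ and all $T$,
\[
\norm{\cS[j^b]}_{L^\infty L^2}\le N(T,t_*)V^{-2},\qquad
\norm{\cS[j^b]}_{L^\infty L^\infty}\le N(T,t_*)V^4 .
\]
(b) There are $c_0>0$, depending only on $G$, and $V_*=V_*(c,t_*)$ such that
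for $V\ge V_*$ and all admissible $b$,
\[
e_1\cdot\cS[j^b]\ge c_0\,c\qquad\text{in }Q_r(z_*).
\]
\end{lemm}

\begin{proof}
We may assume that $T\ge t_*+1$. Constants may depend on $T$ and $B(T)$, but
not otherwise on $b$, and not on $V$. Let $h\ge f^b$ be the solution of the
same equation with datum $g\circ Z^b(t_*)$. Then $h(t_*)=e^{3t_*}g$,
$h\le e^{3T}$ and $M_0h\le Nr^3V^3$. By \eqref{interp},
\[
\Big|\frac d{dt}M_4h\Big|\le4M_4h+N\norm b_7(M_4h)^{6/7}.
\]
Put $\lambda=V^7r^3=c^{3/2}V\ge1$. Integrating from $t_*$ in both directions,
we get $M_4h\le N\lambda$ on $[0,T]$. Let $\rho_h$ be the density of $h$. By
H\"older's inequality and \eqref{interp},
\begin{equation}\label{jb}
\norm{j^b}_1\le NV^4r^3,\qquad\norm{j^b}_{7/4}\le NV^4r^{12/7},\qquad
\norm{\rho_h}_{7/6}\le NV^3r^{18/7}.
\end{equation}
Since $V^4r^3\le V^{-2}$, part (a) follows from \eqref{young}.

To prove (b), fix $c$ and $t_*$, and consider any sequence of speeds
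$V\to\infty$ and of admissible fields. Then $\lambda\to\infty$ and $rV\to0$.
By \eqref{adm} and \eqref{jb},
\begin{equation}\label{kick}
\frac1V\int_0^T\!\!\int\rho_h|b|\,dx\,dt\le Nr^3V^3\lambda^{-1/7}.
\end{equation}
A characteristic carrying mass of $h$ has speed between $V/2$ and $3V/2$ at
time $t_*$. If its initial velocity lies outside $\mathcal A$, then
$\int_0^{t_*}|b(Z_1,s)|\,ds\ge V/4$. Hence \eqref{kick} and Chebyshev's
inequality give
\[
\norm{h(t)-f^b(t)}_{L^1(\R^6)}\le Nr^3V^3\lambda^{-1/7}\qquad\text{for all }t .
\]
Let $F(y,w,\sigma)=f^b(x_*+ry,Vw,t_*+r^2\sigma)$ and
$\Phi\in C_c^\infty(\R^6)$. Test the equation for $h$ with
$\Phi((x-x_*)/r,v/V)$, starting at time $t_*$. Using \eqref{kick} and the last
bound, we find for $-t_*/r^2<\sigma<1$ that
\[
\Big|\iint\big(F(\sigma)-e^{3t_*}G\big)\Phi\,dy\,dw\Big|
\le N_\Phi\big(|\sigma|rV+|\sigma|r^2+\lambda^{-1/7}\big).
\]
We also have $\iint|w|^4F\,dy\,dw\le N$. Let $\tilde\jmath=\int wF\,dw$,
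extended by zero outside this interval of $\sigma$. By \eqref{jb}, it is
bounded in $L^\infty(\R;L^1\cap L^{7/4})$. It follows that
\[
\tilde\jmath\rightharpoonup e^{3t_*}\alpha\,\psi(y)\,1_{\sigma<1}\,e_1\qquad
\text{weakly-$*$ in }L^\infty(\R;L^{7/4})\text{ and in }L^\infty(\R;L^{6/5}).
\]

By scaling,
\[
\cS[j^b](x_*+ry,t_*+r^2\sigma)
=c\int_0^\infty\big(O(\tau)*\tilde\jmath(\sigma-\tau)\big)(y)\,d\tau .
\]
The kernel $O$ belongs to $L^1(0,1;L^{7/3})$ and to $L^1(1,\infty;L^6)$.
Translations are continuous in $L^1(\R;L^{7/3})$ and $L^1(\R;L^6)$, so the
integral converges uniformly for $(y,\sigma)\in Q_1$. The time integral of
$O$ is the Stokeslet
\[
\mathcal E(y)=\frac1{8\pi}\Big(\frac I{|y|}+\frac{y\otimes y}{|y|^3}\Big).
\]
Thus the limit is $e^{3t_*}\alpha\,(\mathcal E*\psi)(y)\,e_1$. Its first
component is at least $\frac\alpha{16\pi}\int\psi$ for $|y|\le1$. As the
sequence was arbitrary, (b) holds with $c_0=\frac\alpha{32\pi}\int\psi$.
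\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (ii)]
\emph{Step 1: choice of the beams.} We choose inductively a finite family of
beams with target $z_n$, for $n=1,2,\dots$. All beams are numbered
consecutively by an index $i\ge1$. Let $s_n$ denote the smallest radius in the
$n$th family.

Suppose that the first $n-1$ families have been chosen. By Lemma \ref{beam}
(a), there is a number $\Gamma_n$ which bounds the sum of $|\cS[j_i^b]|$ over
their beams, on $\R^3\times(0,t_n+1)$ and for all admissible $b$. Choose
$c_n\in(0,1]$ and an integer $L_n$ such that
\begin{equation}\label{choice}
c_0L_nc_n\ge n+1+\Gamma_n,\qquad N_1e^{6t_n}L_nc_n^{3/2}\le2^{-n}.
\end{equation}
This is possible for small $c_n$. The $n$th family consists of $L_n$ beams of
strength $c_n$. We choose their speeds one at a time, so large that the
following hold:
\begin{itemize}
\item $V_i\ge V_*(c_n,t_n)$ and $r_i\le1/n$;
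\item the shell $\mathcal A_i$ is disjoint from all earlier shells;
\item $\norm{\cS[j_i^b]}_{L^\infty(0,t_l+1;L^2)}\le2^{-i}|B_{s_l}|^{1/2}$ for
all $l<n$ and all admissible $b$.
\end{itemize}
The last condition can be met by Lemma \ref{beam} (a).

Let $\nu\ge n$, let $b$ be admissible, and let $j^\nu$ be the sum of the
currents $j_i^b$ of the first $\nu$ families. Consider the average of
$e_1\cdot\cS[j^\nu]$ over $Q^n=Q_{s_n}(z_n)$. The $n$th family contributes at
least $c_0L_nc_n$, by Lemma \ref{beam} (b). The earlier families contribute
at least $-\Gamma_n$, and the later ones at least $-1$. Hence
\begin{equation}\label{big}
\frac1{|Q^n|}\int_{Q^n}e_1\cdot\cS[j^\nu]\,dx\,dt\ge n .
\end{equation}

\emph{Step 2: aiming.} Fix $\nu$. Let $\mathcal K$ be the set of tuples
$(g_i)$, indexed by the beams of the first $\nu$ families, such that each
$g_i$ obeys the constraints \eqref{constr} of its beam and vanishes for
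$|x|>R$. The radius $R$ is chosen below. This is a closed convex subset of a
finite product of spaces $L^1(\R^6)$. By \eqref{choice} and the disjointness
of the shells, $\sum_ig_i$ satisfies \eqref{norml}. Solve \eqref{reg} with
this datum. The resulting field $b$ is admissible, and we define
\[
\mathcal T\big((g_i)\big)=(f_{0,i}^b)
\]
by \eqref{aim}.

By \eqref{en}, $b$ and $\nabla b$ are bounded by a constant which depends on
$\nu$ and $u_0$, but not on $R$. If $f_{0,i}^b(x,v)\ne0$, then
$v\in\mathcal A_i$ and the characteristic from $(x,v)$ reaches the target ball
at the target time. This bounds $|x|$ independently of $R$. So $\mathcal T$
maps $\mathcal K$ into itself when $R$ is large. The second factor in
\eqref{aim} is uniformly bounded and Lipschitz, so the image of $\mathcal T$
is relatively compact. By Lemma \ref{approx} (a), $\mathcal T$ is continuous.
Schauder's theorem gives a fixed point. It yields a solution
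$(u^\nu,f^\nu)$ of \eqref{reg} whose current $j^\nu$ is the sum of the beam
currents for the field $b=J_\nu u^\nu$. Thus \eqref{big} holds for all
$n\le\nu$.

\emph{Step 3: the limit.} Along a subsequence, $f^\nu(0)$ converges
weakly-$*$ to some $f_0$ satisfying \eqref{norml}. Lemma \ref{approx} (b)
gives a suitable weak solution $(u,f)$ with data $(u_0,f_0)$, and
$j^\nu\rightharpoonup j$ weakly-$*$ in $L^\infty L^{5/4}$. The left side of
\eqref{big} is the pairing of $j^\nu$ with a fixed function in $L^1L^5$.
Therefore \eqref{big} holds for $j$ and every $n$. Every open set contains
infinitely many of the cylinders $Q^n$, so $\cS[j]$ is unbounded in every
open set.

Suppose that $u$ were bounded in a cylinder $Q$. Then \eqref{mor} would hold.
Lemma \ref{boot}, with all exponents infinite, would show that $u-\cS[j]$ is
bounded in smaller cylinders. So $\cS[j]$ would be bounded there, which is
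impossible. Hence every point is singular.
\end{proof}

\end{document}
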